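\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[Free Boundaries with Rough Drift and Sign-Changing Source]{Free Boundaries in the Incompressible Limit with Rough Drift and Sign-Changing Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

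\begin{abstract}
We study the incompressible limit of the porous medium equation with an Osgood drift of bounded divergence and a bounded measurable source of either sign. This class contains tumor models with nutrients, necrosis, several phenotypes or chemotaxis. We prove that supports which converge initially converge in the Hausdorff distance uniformly in time. The free boundaries converge as well, except possibly at boundary points interior to the closure of the limiting region. For Lipschitz drifts and bounded pressures, we prove a covering estimate with the almost optimal exponent $d-1+\eps$, at all scales and times and uniformly for large $m$. The limiting free boundary has dimension at most $d-1$ away from the transported initial boundary, and it satisfies Caffarelli's regular--singular alternative. The proofs use no comparison principle, Aronson--B\'enilan estimate or strict expansion. They rest on a pointwise bound of the density by the time-integrated pressure, with a constant depending only on the dimension.
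\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $Q_T:=\R^d\times(0,T)$. We are concerned with non-negative solutions of
\begin{equation}\label{main}
\pa_t\varrho=\Delta v+\na\cdot(\varrho\, b(x,t))+\varrho f(x,t)\quad\text{in }Q_T,
\end{equation}
where the density $\varrho$ and the function $v$ are related by
\begin{equation}\label{law}
v=\varrho^m\quad\text{if }2\leq m<\infty,\qquad\qquad \varrho\leq1,\quad v\geq0,\quad v(1-\varrho)=0\quad\text{if }m=\infty.
\end{equation}
For finite $m$ this is the Porous Medium Equation (PME) with drift and source. It describes cells that move down the gradient of the pressure $p=\frac m{m-1}\varrho^{m-1}$. For $m=\infty$ it is a Hele-Shaw flow with pressure $v$. If $v$ is bounded, then $|v-p|\leq C/m$, so we refer to $v$ as the pressure too.

The convergence of $(\varrho_m,v_m)$ as $m\to\infty$ is called the incompressible limit. Starting with \cite{PQV}, it has been proved for tumor models with drift \cite{KPW,DS}, with nutrient and necrosis \cite{DP}, with a source that changes sign \cite{GKM}, with a continuum of phenotypes \cite{David}, and with chemotaxis \cite{CKY,HLP}. In each case the total density solves \eqref{main}, with coefficients that may depend on the unknowns.

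These results do not locate the tumor, because a density that is small in every $L^q$ can have a large support. Convergence of the supports was proved in \cite{GQ} for $b=f=0$, in \cite{MPQ} for $b=0$ and $f=G(p)$, and in \cite{AKY} for patches in a compressive potential. Tong and Zhang \cite{TZ}, whose paper is our starting point, treated a drift and a source $f(x,t,p)$ together. They proved convergence of the free boundaries and estimated their dimension. They assume that $b\in C^{2,1}_{x,t}$, that $f\in C^1$, that the supports expand strictly at time $0$ uniformly in $m$, and that
\begin{equation}\label{compress}
\inf\,(\na\cdot b+f-p\,\pa_pf)>0 .
\end{equation}
Smoothness and \eqref{compress} give a pointwise Aronson--B\'enilan (AB) estimate, which drives their argument. Condition \eqref{compress} fails when cell death dominates, and the smoothness assumptions are not available for phenotypes or for Newtonian chemotaxis. Without these hypotheses the pressure can vanish inside the tumor, and the front can stop and start again.

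Our purpose is to show that convergence and the basic geometry of the free boundaries require none of this structure. We treat $b$ and $f$ as given rough functions, so the results apply directly to coupled systems.

\subsection{Non-degeneracy uniformly in $m$}
Let $X(s)$ be a streamline of $-b$, and suppose that $B(X(t_0),r)$ is empty at time $t_0$. Proposition \ref{P.key} states that, on a short time interval $[t_0,t_1]$,
\begin{equation}\label{intro.key}
\sup_{t_0\le s\le t_1}\ \sup_{B(X(s),r/2)}\varrho(\cdot,s)\leq\frac{C(d)}{r^2}\int_{t_0}^{t_1}\fint_{B(X(s),r)}v\,dy\,ds\qquad\text{for all }m\in[2,\infty].
\end{equation}
The pressure enters only through its $L^1$ norm, so its oscillation in time plays no role. We prove \eqref{intro.key} by a De Giorgi iteration in which a localized $H^{-1}$ estimate takes the place of the Caccioppoli inequality.

\subsection{Convergence of the free boundaries}
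Let $w$ be the integral of $v$ along streamlines. This is a version of the Baiocchi transform \cite{Ba,EJ}, and it is equicontinuous along the incompressible limit. Let $\Omega_m(t)$ be the union of $\{w_m(\cdot,t)>0\}$ and the transported initial region, and let $\Gamma_m(t):=\pa\Omega_m(t)$. For finite $m$, the set $\Omega_m(t)$ is the usual positivity set. For $m=\infty$ it is the region occupied by cells. It can be larger than $\{v_\infty(\cdot,t)>0\}$, which accounts for the example in \cite[Section 6]{TZ} where the supports do not converge to the latter set.

Theorem \ref{T.conv} shows that if the initial regions converge, then
\[
\sup_{0\leq t\leq T}d_H\big(\Omega_m(t),\Omega_\infty(t)\big)\to0 .
\]
For Lipschitz drifts it also bounds this distance by a power of $\|v_m-v_\infty\|_{L^1}$ and the errors in the data. If no initial holes are lost in the limit, then all limit points of $\Gamma_m(t)$ lie on $\Gamma_\infty(t)$, and every point of $\Gamma_\infty(t)$ that is not a \emph{crack} is such a limit. A crack is a point of $\Gamma_\infty(t)$ interior to $\ov{\Omega_\infty(t)}$, such as the center of a round hole at the instant it closes. For growing patches, cracks disappear at once. The free boundaries then converge in space-time, and in space at all but countably many times (Corollary \ref{C.patch}).

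\subsection{Size and flatness of the free boundaries}
Suppose that the drift is Lipschitz and the pressure is bounded. If the initial boundary is Lipschitz, for instance, then Theorem \ref{T.dim} gives
\begin{equation}\label{intro.dim}
\big|\{x:\dist(x,\Gamma_m(t))<r\}\big|\leq C_\eps\, r^{1-\eps}\qquad\text{for all }r\in(0,1),\ t\in[0,T],\ m\in[m_\eps,\infty].
\end{equation}
For arbitrary initial regions, $\Gamma_\infty(t)$ has Hausdorff dimension at most $d-1$ outside the transported initial boundary. Theorem \ref{T.flat} gives an alternative at each point that the limiting front has just reached. Either the empty region has zero density there, or the nearby free boundaries $\Gamma_m(t)$ are flat at all small scales above $e^{-\delta m}$. In the second case $\Gamma_\infty(t)$ is locally a topological hypersurface.

Both results come from approximation by the classical obstacle problem. For finite $m$ and at very small scales, a dense fast front may be overtaking a dilute slow one, and then the approximation need not hold at a prescribed time. We show that it always holds at a slightly earlier time. In the proof of \eqref{intro.dim}, a weighted count controls the scales at which this change of time matters.

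Three limitations should be kept in mind. We do not prove that $\mathcal H^{d-1}(\Gamma_\infty(t))$ is finite, whereas \cite{TZ} obtains finiteness for a part of the limiting boundary under stronger assumptions. We do not prove flatness below the scale $e^{-\delta m}$. Finally, our results concern the boundary of the occupied region, and not the interface between saturated and unsaturated cells inside it.

\subsection{Other related works}
For Hele-Shaw flows with a positive source and no drift, the obstacle problem was used to study the free boundary in \cite{MPQ,CJK,CKM}. The recent paper \cite{CKM} gives a detailed space-time description in that case, and notes that regularity remains largely open when the source changes sign. With a drift and a non-negative source, free boundaries close to flat Lipschitz graphs are studied in \cite{KZ,Zhang}. Finite perimeter of the saturated set under a compression condition is proved in \cite{KPW}.

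Our use of a truncated Green's function goes back to Caffarelli and Friedman \cite{CF}, and it is used along streamlines in \cite{TZ}. The iteration in Theorem \ref{T.flat} follows Blank's treatment of the obstacle problem with a rough right-hand side \cite{Blank}.

\subsection{Organization of the paper}
Section \ref{S2} contains the assumptions and the construction of $w$. We prove \eqref{intro.key} in Section \ref{S3} and the convergence theorem in Section \ref{S4}. Section \ref{S5} establishes the approximation by the obstacle problem. It is applied to dimension in Section \ref{S6} and to flatness in Section \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Notations}
We write $B(x,r)$ for an open ball, $B_r:=B(0,r)$, and $d_H$ for the Hausdorff distance. The least number of balls of radius $r$ that cover $E$ is $\calN(E,r)$. We set $z_\pm:=\max\{\pm z,0\}$ and $m':=\frac m{m-1}$. If $m=\infty$, then $m'=1$ and $\frac1m=\frac1{m-1}=0$. The flow $X_{s,t}$ is defined by
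\[
\pa_sX_{s,t}(x)=-b(X_{s,t}(x),s),\qquad X_{t,t}(x)=x .
\]
We write $X^m_{s,t}$ for the flow of $b_m$, and omit $m$ when only one solution is involved. The \emph{tube of radius $r$} around a streamline $X(s)$ is the set $\{(y,s):|y-X(s)|<r\}$.

\subsection{Assumptions}
A \emph{solution} is a non-negative pair $\varrho\in L^\infty(Q_T)$, $v\in L^1(Q_T)$ that satisfies \eqref{law} a.e.\ and \eqref{main} in distributions, with $t\mapsto\varrho(\cdot,t)$ weakly-$*$ continuous on $[0,T]$. For finite $m$ we also require the usual properties of bounded weak solutions (see \cite{DiB} for continuity): $\na v\in L^2_{loc}$, $\varrho\in C([0,T];L^1_{loc})$, and $\varrho$ is continuous for $t>0$.

We consider solutions $(\varrho_m,v_m)$ with measurable coefficients $b_m,f_m$. The index $m$ runs over a sequence tending to infinity, together with $m=\infty$. Fix $L\geq1$ and a continuous increasing function $\omega$ with $\omega(0)=0$ and $\int_0^1dr/\omega(r)=\infty$. The following are assumed throughout.
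\begin{itemize}
\item[\bf(A1)] For every $m$, we have $\varrho_m\leq L$, $|b_m|\leq L$, and
\begin{equation}\label{coef}
|\na\cdot b_m|+|f_m|\leq L,\qquad |b_m(x,t)-b_m(y,t)|\leq\omega(|x-y|).
\end{equation}
\item[\bf(A2)] $\varrho_m\rightharpoonup\varrho_\infty$ and $v_m\rightharpoonup v_\infty$ weakly in $L^1(Q_T)$, and $b_m\to b_\infty$ in $L^1_{loc}$.
\item[\bf(A3)] For every $m$, the initial region $\Omega_m^0$ is a non-empty bounded open set with $\supp\varrho_m(\cdot,0)\subseteq\ov{\Omega_m^0}$. For finite $m$, the function $\varrho_m(\cdot,0)$ is locally bounded away from zero in $\Omega^0_m$.
\end{itemize}
In Sections \ref{S5}--\ref{S7} we add the assumption
\begin{itemize}
\item[\bf(L)] $\omega(r)=Lr$, and $v_m\leq L$ for every $m$.
\end{itemize}

\begin{remark}
Condition (A2) is a weak form of the incompressible limit. In the nutrient model of \cite{DP}, $b=0$ and $f=G(p,c)$ is bounded but may be negative. In the phenotype model of \cite{David}, $b=0$ and $f$ is the average of the bounded growth rates, weighted by the local proportions of the phenotypes. The pressure is bounded in both models, so (A1) and (L) hold. (The law $p=\varrho^{m-1}$ reduces to ours when $\varrho$ is multiplied by a constant tending to $1$.) For Newtonian chemotaxis, (A1) holds with $\omega(r)\sim r\log(1/r)$ whenever the densities are uniformly bounded in $L^1\cap L^\infty$.
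\end{remark}

By \eqref{coef} and Osgood's theorem, $X_{s,t}$ is a homeomorphism that depends continuously on $(s,t)$. Smooth approximation of $b$ shows that it changes Lebesgue measure by a factor of at most $e^{L|t-s|}$. By (A1) and (A2), $\int_0^T\sup_{B_R}|b_m-b_\infty|\,dt\to0$ for every $R$. Hence $X^m\to X^\infty$ locally uniformly.

\subsection{Preliminary results}
For a solution $(\varrho,v)$ and $r>0$, define the continuous function
\[
w^r(x,t):=\int_0^t\fint_{B(X_{s,t}(x),r)}v(y,s)\,dy\,ds .
\]
Let $G_r\geq0$ be the radial function that vanishes outside $B_r$ and satisfies $\Delta G_r=|B_r|^{-1}\one_{B_r}-\delta_0$. Then $\|G_r\|_{L^1}\leq Cr^2$ and $\|\na G_r\|_{L^1}\leq Cr$. Moreover, $G_r\in W^{1,q}$ for $q<\frac d{d-1}$.

\begin{lemma}\label{L.w}
As $r\to0$, the functions $w^r$ converge uniformly to a continuous function $w\geq0$, which is non-decreasing along streamlines. If $\varrho\leq\kappa$ in the tube of radius $r$ around $X_{s,t}(x)$, $0\le s\le t$, then
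\begin{equation}\label{wr}
|w^r(x,t)-w(x,t)|\leq C(d)\,\kappa\,\big(r^2+tLr^2+tr\omega(r)\big).
\end{equation}
For every $t$ and a.e.\ $x$, and for every $x$ if $m<\infty$,
\begin{equation}\label{wae}
w(x,t)=\int_0^tv(X_{s,t}(x),s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $X(s)=X_{s,t}(x)$. For $\ell<r$, the function $\psi(y,s):=(G_r-G_\ell)(y-X(s))$ is $C^{1,1}$ in $y$ and Lipschitz in $s$. Testing \eqref{main} with it gives
\[
w^r(x,t)-w^\ell(x,t)=\Big[\int\varrho\psi\,dy\Big]_{s=0}^{s=t}-\int_0^t\!\!\int\varrho\,\Big(\big(b(X(s),s)-b(y,s)\big)\cdot\na\psi+f\psi\Big)\,dy\,ds .
\]
This is bounded by the right-hand side of \eqref{wr}, which proves the convergence and \eqref{wr}. Each $w^r$ is non-decreasing along streamlines, and so is $w$. The ball averages of $v$ converge to $v$ in $L^1$, and the flow distorts measure boundedly. This gives \eqref{wae} for a.e.\ $x$. For finite $m$ it holds everywhere, because $v$ is bounded and is continuous for $t>0$.
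\end{proof}

The occupied region and the free boundary are
\begin{equation}\label{Omega}
\Omega(t):=X_{t,0}(\Omega^0)\cup\{w(\cdot,t)>0\},\qquad\Gamma(t):=\pa\Omega(t).
\end{equation}
Thus $\Omega(t)$ is open, and $X_{t,s}(\Omega(s))\subseteq\Omega(t)$ for $s\leq t$. By \eqref{wae}, for every open set $U$,
\begin{equation}\label{back}
U\cap\Omega(t)=\varnothing\quad\Longrightarrow\quad v=0\ \text{ a.e.\ in }\{(X_{s,t}(x),s):x\in U,\ 0<s<t\}.
\end{equation}

We shall also need inequalities for truncations of the density. Put $F:=\na\cdot b+f$.

\begin{lemma}\label{L.trunc}
Let $m<\infty$, let $k=k(t)>0$ be smooth, and set $u^\pm:=(\varrho-k)_\pm$ and $V^\pm:=(v-k^m)_\pm$. Then
\begin{equation}\label{kato}
\pa_tu^\pm\leq\Delta V^\pm+\na\cdot(u^\pm b)+fu^\pm\pm(kF-k')\one_{\{u^\pm>0\}} .
\end{equation}
For $m=\infty$, the functions $\varrho$ and $u:=1-\varrho$ satisfy
\begin{equation}\label{katoinf}
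\pa_tu\leq\na\cdot(ub)+L,\qquad\pa_t\varrho\geq\na\cdot(\varrho b)-L\varrho .
\end{equation}
\end{lemma}

\begin{proof}
The function $z=\varrho-k$ solves $\pa_tz=\Delta(v-k^m)+\na\cdot(zb)+fz+kF-k'$. In the open set $\{\varrho>0\}$ this equation is locally uniformly parabolic, and $z\in L^2_tH^1_x$ locally. The chain rule, applied to smooth convex approximations of $z_\pm$, gives \eqref{kato} there. In the open set $\{\varrho<k\}$, \eqref{kato} is an equality. These two sets cover $Q_T$.

Now take the constant $k=k_m:=1-m^{-1/2}$, so that $V_m^-\leq k_m^m\to0$. Since $\varrho_m^m$ is bounded in $L^1$, we have $u_m^+\to0$ in $L^1_{loc}$. Hence $u_m^-\rightharpoonup1-\varrho_\infty$. The last two terms of \eqref{kato} for $u^-$ add up to
\begin{equation}\label{zero}
-(k\na\cdot b+\varrho f)\one_{\{\varrho<k\}}\leq\min\{L,\ L\varrho-k\na\cdot b\}.
\end{equation}
Letting $m\to\infty$ with each of the two bounds gives \eqref{katoinf}.
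\end{proof}

\section{Uniform Estimates along Streamlines}\label{S3}

The main result of this section is local and uses only the bounds \eqref{coef}, with any $L>0$. The constants $c,C$ in it and in its proof depend only on $d$.

\begin{proposition}\label{P.key}
Let $m\in[2,\infty]$, let $X(s)$ be a streamline, and let $r>0$ and $\tau=t_1-t_0>0$ satisfy
\begin{equation}\label{short}
\tau\big(L+\omega(r)/r\big)\leq1/8 .
\end{equation}
Let $\mathcal T$ be the tube of radius $r/2$ around $X(s)$, $t_0\leq s\leq t_1$, and set $I:=\int_{t_0}^{t_1}\fint_{B(X(s),r)}v\,dy\,ds$.
\begin{enumerate}[\rm(a)]
\item If $\varrho(\cdot,t_0)=0$ in $B(X(t_0),r)$, then $\varrho\leq CI/r^2$ in $\mathcal T$.
\item If in addition $I\leq cr^2(r^2/\tau)^{\frac1{m-1}}$, then $\varrho=v=0$ in $\mathcal T$.
\item If $m<\infty$ and $\varrho(\cdot,t_0)$ is bounded away from zero in $B(X(t_0),r)$, then $\varrho$ is bounded away from zero in $\mathcal T$.
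\end{enumerate}
\end{proposition}

We first normalize. Replace $\varrho(x,t)$ by $\varrho(X(t_0+\tau t)+rx,\,t_0+\tau t)$. Make the same change of variables in $v$, and multiply $v$ by $\lambda:=\tau/r^2$. Then \eqref{main} holds for $0<t<1$, with new coefficients that satisfy
\begin{equation}\label{norm}
|b|\leq1/8,\qquad|\na\cdot b|+|f|\leq1\qquad\text{in }B_1\times(0,1).
\end{equation}
For finite $m$ we now have $v=\lambda\varrho^m$, and for $m=\infty$ the relation \eqref{law} is unchanged. Also $\int_0^1\int_{B_1}v=|B_1|I/r^2$. We work in the shrinking cylinders
\[
Z_R:=\{(x,t):0<t<1,\ |x|+t/8<R\},\qquad 5/8\leq R\leq1,
\]
all of which contain $B_{1/2}\times(0,1)$.

\begin{lemma}\label{L.energy}
Assume \eqref{norm}. Let $5/8\leq R<R'\leq1$ and $h:=R'-R$. Suppose that $u$ is weakly-$*$ continuous in time, that $u(\cdot,0)=0$ in $B_{R'}$, and that
\begin{equation}\label{sub}
0\leq u\leq\kappa,\qquad V\geq0,\qquad\pa_tu\leq\Delta V+\na\cdot(ub)+u\qquad\text{in }Z_{R'} .
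\end{equation}
If $Y:=\iint_{Z_{R'}}V$ is finite, then
\[
\iint_{Z_R}u\leq Ch^{-2}Y,\qquad\iint_{Z_R}uV\leq Ch^{-3}\kappa^{1-\frac1d}\,Y^{1+\frac1d}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_0(|x|+t/8)$, where $\zeta_0$ is a smooth non-increasing cutoff equal to $1$ on $[0,R]$ and to $0$ on $[R+h/2,\infty)$. We may assume $|\na\zeta|+|\Delta\zeta|\leq Ch^{-2}$. Since $|b|\leq1/8$, we have $\pa_t\zeta-b\cdot\na\zeta\leq0$. Therefore $\mu:=\zeta u$ satisfies
\begin{equation}\label{mu}
\pa_t\mu\leq\zeta\Delta V+\na\cdot(\mu b)+\mu .
\end{equation}
Integration in space and Gronwall's inequality give $M:=\sup_t\int\mu\,dx\leq Ch^{-2}Y$. This proves the first bound.

Let $\psi(\cdot,t)\geq0$ solve $-\Delta\psi=\mu$ in $B_2$ with $\psi=0$ on $\pa B_2$. The gradient of the Green's function of $B_2$ is bounded by $C|x-y|^{1-d}$. Hence $|\na\psi|\leq C(\kappa\ell+\ell^{1-d}M)$ for every $\ell>0$, and optimizing in $\ell$ gives
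\[
\psi+|\na\psi|\leq C\kappa^{1-\frac1d}M^{\frac1d}.
\]
We test \eqref{mu} with $\psi$. This is justified by mollification, since $V$ is integrable while $\mu$, $\na\psi$ and $\Delta\psi$ are bounded. We obtain
\[
\frac12\frac d{dt}\int\mu\psi\leq\int V\big(-\zeta^2u+2\na\zeta\cdot\na\psi+\psi\Delta\zeta\big)+\int\mu\,(\psi-b\cdot\na\psi).
\]
The integral $\int\mu\psi$ is non-negative and vanishes at $t=0$. Thus
\[
\iint\zeta^2uV\leq C(h^{-2}Y+M)\,\kappa^{1-\frac1d}M^{\frac1d}\leq C\kappa^{1-\frac1d}(h^{-2}Y)^{1+\frac1d}.
\]
The second bound follows because $2+2/d\leq3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P.key}]
Take $R,R',h$ as in Lemma \ref{L.energy}, and let $R_n:=R+2^{-n}h$. We use the following fact, which is proved by induction:
\begin{equation}\label{iter}
Y_{n+1}\leq A\,16^nY_n^{1+\frac1d}\ \text{ and }\ Y_0\leq16^{-d^2}A^{-d}\quad\Longrightarrow\quad Y_n\leq16^{-nd}Y_0 .
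\end{equation}

\emph{The case $m=\infty$.} Apply Lemma \ref{L.energy} with $(u,V)=(\varrho,v)$ and $\kappa=1$. Since $\varrho v=v$, the numbers $Y_n:=\iint_{Z_{R_n}}v$ satisfy the recursion in \eqref{iter} with $A=Ch^{-3}$. Take $R=5/8$ and $R'=1$. If $Y_0\leq c$, then $4^nY_n\to0$, and the first bound of the lemma gives $\varrho=0$ in $Z_{5/8}$. This is (b). If $Y_0>c$, then $\varrho\leq1\leq Y_0/c$, so (a) holds in both cases.

\emph{Proof of {\rm(a)} for finite $m$.} Let $\kappa(R):=\sup_{Z_R}\varrho$. For $k>0$ put
\[
k_n(t):=(2-2^{-n})ke^t,\qquad u_n:=(\varrho-k_n)_+,\qquad V_n:=(v-\lambda k_n^m)_+,\qquad Y_n:=\iint_{Z_{R_n}}V_n .
\]
Since $k_n'=k_n$ and $|F|\leq1$, \eqref{kato} shows that $(u_n,V_n)$ satisfies \eqref{sub}. We have $V_{n+1}\leq V_n$, and $u_n\geq2^{-n-1}k$ wherever $V_{n+1}>0$. Lemma \ref{L.energy} therefore yields
\begin{equation}\label{rec}
Y_{n+1}\leq\frac{2^{n+1}}k\iint_{Z_{R_{n+1}}}u_nV_n\leq\frac{C\,\kappa(R')^{1-\frac1d}}{kh^3}\,16^n\,Y_n^{1+\frac1d}.
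\end{equation}
Let $Y:=\iint_{Z_{R'}}v\geq Y_0$. By \eqref{iter}, $Y_n\to0$ whenever $k\geq Ch^{-3}\kappa(R')^{1-1/d}Y^{1/d}$, and then $\kappa(R)\leq2ek$. By Young's inequality,
\[
\kappa(R)\leq Ch^{-3}\kappa(R')^{1-\frac1d}Y^{\frac1d}\leq\tfrac12\kappa(R')+Ch^{-3d}Y .
\]
This holds for all pairs of radii, and $\kappa$ is bounded. The standard absorption lemma \cite[Lemma 6.1]{Giusti} removes the first term on the right:
\begin{equation}\label{sup}
\kappa(R)\leq C(R'-R)^{-3d}\iint_{Z_{R'}}v .
\end{equation}
This proves (a).

\emph{Proof of {\rm(b)} for finite $m$.} Set $a(R):=\lambda^{\frac1{m-1}}\kappa(R)$. By \eqref{sup} and the hypothesis, $a(3/4)\leq Cc\leq1$. Since $v\leq\lambda\kappa(R')^m$ in $Z_{R'}$, \eqref{sup} also gives
\[
a(R)\leq C(R'-R)^{-3d}a(R')^m\leq C(R'-R)^{-3d}a(R')^2\qquad\text{for }R<R'\leq3/4 .
\]
Thus $a_n:=a(5/8+2^{-n}/8)$ satisfies $a_{n+1}\leq C8^{dn}a_n^2$. If $c$ is small, then $a_n\to0$, and so $\kappa(5/8)=0$.

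\emph{Proof of {\rm(c)}.} Let $k>0$ be a lower bound for $\varrho(\cdot,0)$ in $B_1$. This time put
\[
k_n(t):=\tfrac12(1+2^{-n})ke^{-t},\qquad u_n:=(\varrho-k_n)_-,\qquad V_n:=(v-\lambda k_n^m)_- .
\]
By \eqref{kato}, these pairs satisfy \eqref{sub} with $\kappa=k$. As in \eqref{rec}, the recursion in \eqref{iter} holds with $R=5/8$, $R'=1$ and $A=Ck^{-1/d}$. Hence $Y_n\to0$ if $Y_0\leq ck$. Since $Y_0\leq C\lambda k^m$, this condition holds after decreasing $k$. Then $\varrho\geq k/(2e)$ in $Z_{5/8}$.
\end{proof}

The Osgood condition allows us to remove the restriction \eqref{short}.

\begin{corollary}\label{C.vac}
For every $r\in(0,1]$ there is $\eps(r)>0$, depending only on $r,d,L,\omega,T$, with the following property. If
\[
B(X_{0,t}(x),r)\cap\Omega^0=\varnothing\qquad\text{and}\qquad w^r(x,t)\leq\eps(r),
\]
then $x\notin\ov{\Omega(t)}\cup\supp\varrho(\cdot,t)$. If $\omega(r)=Lr$, the conclusion holds with $c(d,L,T)\,r^{2m'}$ in place of $\eps(r)$.
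\end{corollary}

\begin{proof}
Let $r_j:=2^{-j}r$ and $\tau_j:=\frac18(L+\omega(r_j)/r_j)^{-1}$. Since $\int_0^1dr/\omega(r)=\infty$, the series $\sum\tau_j$ diverges. Choose $J$ with $\tau_0+\dots+\tau_J\geq T$, and divide $[0,t]$ into consecutive intervals of lengths at most $\tau_0,\dots,\tau_J$. On the $j$-th interval, and with radius $r_j$, the quantity $I$ is at most $2^{jd}w^r(x,t)$. Suppose that $w^r(x,t)\leq c\,2^{-Jd}r_J^{2m'}$. Then Proposition \ref{P.key}(b) applies on each interval in turn. Hence $\varrho=v=0$ in the tube of radius $r_{J+1}$ around $X_{s,t}(x)$ for $0\leq s\leq t$, and the conclusion follows. Since $2m'\leq4$, the threshold can be chosen independently of $m$. If $\omega(r)=Lr$, then $J$ does not depend on $r$.
\end{proof}

We can now identify the sets defined in \eqref{Omega}.

\begin{corollary}\label{C.id}
If $m<\infty$ and $t>0$, then $\Omega(t)=\{\varrho(\cdot,t)>0\}$. For every $m\leq\infty$ we have $\supp\varrho(\cdot,t)\subseteq\ov{\Omega(t)}$, and equality holds for all $t$ if it holds at $t=0$.
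\end{corollary}

\begin{proof}
Write $X(s)=X_{s,t}(x)$. Let $m<\infty$. If $\varrho(x,t)>0$, then $w(x,t)>0$ by \eqref{wae}. If $x\in\Omega(t)$, then $\varrho(\cdot,s)$ is bounded away from zero near $X(s)$ for some $s<t$. Iterating Proposition \ref{P.key}(c) as in the last proof gives $\varrho(x,t)>0$.

Let $m\leq\infty$ and $x\notin\ov{\Omega(t)}$. By \eqref{back}, $w^r(x,t)=0$ for small $r$, so $x\notin\supp\varrho(\cdot,t)$ by Corollary \ref{C.vac}.

Finally let $m=\infty$, and suppose that $\varrho(\cdot,t)=0$ in $B(x,r_0)$. The solution of $r'=2\omega(r)$ with $r(t)=r_0$ is positive on $[0,t]$. Let $\zeta(y,s)=\zeta_0(|y-X(s)|/r(s))$, where $\zeta_0$ is smooth, non-increasing, equal to $1$ on $[0,\frac12]$ and zero on $[1,\infty)$. Then $\pa_s\zeta-b\cdot\na\zeta\geq0$. By \eqref{katoinf}, $e^{Ls}\int\varrho\zeta\,dy$ is non-decreasing, so it vanishes for $s\leq t$. Hence $\varrho=v=0$ in a tube around $X$. It follows that $w(x,t)=0$ and $X(0)\notin\supp\varrho(\cdot,0)$. If $\supp\varrho(\cdot,0)=\ov{\Omega^0}$, this means that $x\notin\Omega(t)$.
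\end{proof}

\section{Convergence of the Free Boundaries}\label{S4}

We consider two conditions on the initial regions:
\begin{gather}
d_H(\Omega_m^0,\Omega^0_\infty)\to0,\label{I1}\\
\text{every compact subset of $\Omega_\infty^0$ lies in $\Omega_m^0$ for all large $m$.}\label{I2}
\end{gather}
Both hold if $\Omega_m^0$ does not depend on $m$. The second one excludes small initial holes that are invisible in the limit.

\begin{lemma}\label{L.AB}
Assume \eqref{I1}, and let $(x_m,t_m)\to(x,t)$ in $\R^d\times[0,T]$. The following hold for all large $m$.
\begin{enumerate}[\rm(a)]
\item If $w_\infty(x,t)>0$, then $x_m\in\Omega_m(t_m)$. Under \eqref{I2}, the same is true whenever $x\in\Omega_\infty(t)$.
\item If $x\notin\ov{\Omega_\infty(t)}$, then $x_m\notin\ov{\Omega_m(t_m)}$.
\end{enumerate}
Moreover, for each fixed $m\leq\infty$, the sets $\{(x,t):x\in\Omega_m(t)\}$ and $\{(x,t):x\notin\ov{\Omega_m(t)}\}$ are relatively open in $\R^d\times[0,T]$.
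\end{lemma}

\begin{proof}
Fix $r>0$. The flows converge, so the indicator functions of the tubes that define $w^r_m(x_m,t_m)$ converge a.e. By (A2), the $v_m$ converge weakly and are equi-integrable. Hence
\[
w_m^r(x_m,t_m)\to w^r_\infty(x,t).
\]
The bound \eqref{wr} is uniform in $m$, so $w_m(x_m,t_m)\to w_\infty(x,t)$ as well. This and the convergence of the flows give (a).

In case (b), \eqref{back} provides $r\le1$ such that $w_\infty^r(x,t)=0$ and $B(X^\infty_{0,t}(x),2r)\cap\Omega^0_\infty=\varnothing$. For large $m$, both hypotheses of Corollary \ref{C.vac} then hold at $(x_m,t_m)$. The last assertion follows by applying the same arguments to a constant sequence of solutions.
\end{proof}

\begin{theorem}\label{T.conv}
Assume {\rm(A1)--(A3)} and \eqref{I1}.
\begin{enumerate}[\rm(1)]
\item We have $\sup_{t\in[0,T]}d_H(\Omega_m(t),\Omega_\infty(t))\to0$. In particular, if $\supp\varrho_\infty(\cdot,0)=\ov{\Omega^0_\infty}$, then
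\[
\sup_{t\in[0,T]}d_H\big(\supp\varrho_m(\cdot,t),\,\supp\varrho_\infty(\cdot,t)\big)\to0 .
\]
\item If \eqref{I2} holds too, then for every $t\in[0,T]$,
\[
\sup_{x\in\Gamma_m(t)}\dist(x,\Gamma_\infty(t))\to0,\qquad\sup_{x\in\pa\ov{\Omega_\infty(t)}}\dist(x,\Gamma_m(t))\to0 .
\]
In particular, $d_H(\Gamma_m(t),\Gamma_\infty(t))\to0$ whenever $\Omega_\infty(t)=\inte\ov{\Omega_\infty(t)}$.
\item If $\omega(r)=Lr$, then for all finite $m$ and all $t\in[0,T]$, with $C=C(d,L,T)$,
\[
\min\big\{1,d_H(\Omega_m(t),\Omega_\infty(t))\big\}\leq C\Big(d_H(\Omega^0_m,\Omega^0_\infty)+\|b_m-b_\infty\|_{L^1_tL^\infty_x}+\|v_m-v_\infty\|_{L^1(Q_T)}^{\frac1{d+2m'}}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A weakly convergent sequence in $L^1(Q_T)$ is tight, and $|b_m|\leq L$. Thus $w_m^1(x,t)\leq\eps(1)$ for all $m$ and $t$ once $|x|$ is large. By Corollary \ref{C.vac}, all the sets $\Omega_m(t)$ lie in one ball.

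(1) Let $t_m\to t$. By Lemma \ref{L.AB}(b), every limit of points of $\Omega_m(t_m)$ lies in $\ov{\Omega_\infty(t)}$. Conversely, every $x\in\Omega_\infty(t)$ is such a limit. This follows from Lemma \ref{L.AB}(a) if $w_\infty(x,t)>0$, and otherwise from \eqref{I1} and the convergence of the flows. By compactness, $d_H(\Omega_m(t_m),\Omega_\infty(t))\to0$. The last assertion of Lemma \ref{L.AB} gives $d_H(\Omega_\infty(t_m),\Omega_\infty(t))\to0$. Both statements hold along any subsequence, so the convergence is uniform in time. The claim about supports follows from Corollary \ref{C.id}.

(2) By Lemma \ref{L.AB}, a limit of points of $\Gamma_m(t)$ lies neither in $\Omega_\infty(t)$ nor outside its closure. A ball centered on $\pa\ov{\Omega_\infty(t)}$ contains a point of $\Omega_\infty(t)$ and a point outside $\ov{\Omega_\infty(t)}$. For large $m$, the first point lies in $\Omega_m(t)$ and the second does not, so the ball meets $\Gamma_m(t)$. Compactness gives both limits.

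(3) Let $x\in\Omega_m(t)$, and put $r:=\frac13e^{-LT}\min\{1,\dist(x,\Omega_\infty(t))\}$. It suffices to bound $r$, so we may assume that
\[
r>d_H(\Omega^0_m,\Omega^0_\infty)+e^{LT}\|b_m-b_\infty\|_{L^1_tL^\infty_x}.
\]
By Gronwall's inequality and \eqref{back}, $v_\infty=0$ in the tube of radius $3r$ around $X^\infty_{s,t}(x)$, $s\le t$. The initial section of this tube misses $\Omega^0_\infty$. Also $|X^m_{s,t}(x)-X^\infty_{s,t}(x)|\leq r$, so $B(X^m_{0,t}(x),r)$ misses $\Omega_m^0$. Corollary \ref{C.vac} now gives
\[
cr^{2m'}\leq w_m^r(x,t)\leq|B_r|^{-1}\|v_m-v_\infty\|_{L^1(Q_T)} .
\]
The same argument applies with the two solutions exchanged, since $r^2\geq r^{2m'}$.
\end{proof}

\section{Approximation by the Obstacle Problem}\label{S5}

From now on we assume (L). We shall compare the occupied regions with the positivity sets of solutions to
\begin{equation}\label{obst}
W\geq0,\qquad\Delta W=\one_{\{W>0\}}\qquad\text{in }B_3 .
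\end{equation}
Let $x\in\Gamma_m(t)$, $r>0$ and $0<\tau\leq t$. The relevant condition is that a ball was empty a short time ago:
\begin{equation}\label{empty}
B(X^m_{t-\tau,t}(x),8r)\cap\Omega_m(t-\tau)=\varnothing .
\end{equation}
In the next statement the solutions may come from different families, provided that $d$ and $L$ are fixed. No relation between the scale and the exponent is required.

\begin{proposition}\label{P.obst}
Let $(m_j,x_j,t_j,r_j,\tau_j)$ satisfy $x_j\in\Gamma_{m_j}(t_j)$ and \eqref{empty}. Suppose that $\tau_j\to0$ and $m_j\to\infty$, where $m_j=\infty$ is allowed. Along a subsequence, there are times $t_j'\in[t_j-\tau_j/m_j,\,t_j]$ and a solution $W$ of \eqref{obst} such that the sets
\[
D_j:=r_j^{-1}\big(\Omega_{m_j}(t_j')-X^{m_j}_{t_j',t_j}(x_j)\big)
\]
have the following two properties.
\begin{enumerate}[\rm(a)]
\item Every compact subset of $\{W>0\}$ lies in $D_j$ for large $j$.
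\item Every compact subset of $B_3\setminus\ov{\{W>0\}}$ is disjoint from $D_j$ for large $j$.
\end{enumerate}
If $r_j^{1/m_j}\to1$, one can take $t_j'=t_j$.
\end{proposition}

\begin{proof}
We omit the index $j$. Normalize as in Section \ref{S3} on $[t-\tau,t]$, and then divide both $\varrho$ and $v$ by $(r^2/\tau)^{\frac1{m-1}}$. The new pair satisfies \eqref{main}--\eqref{law} for times $s\in(0,1)$. With $\delta:=L\tau\to0$, the new coefficients satisfy
\[
b(0,s)=0,\qquad\operatorname{Lip}b(\cdot,s)\leq\delta,\qquad|\na\cdot b|+|f|\leq\delta .
\]
By \eqref{empty} and Corollary \ref{C.id}, $\varrho(\cdot,0)=0$ in $B_8$. Let $w$ be the function of Lemma \ref{L.w} for the new pair. Streamlines that meet $B_7$ move by at most $C\delta$. Hence, in $B_7$, the rescaled occupied region at time $s$ is $\{w(\cdot,s)>0\}$. In particular $w(0,1)=0$.

\smallskip
\emph{Step 1: choice of the time.} We find $s'\in[1-1/m,1]$ such that
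\begin{equation}\label{bounds}
\int_0^{s'}\!\!\int_{B_8}v\leq C,\qquad\varrho\leq C\ \text{ in }B_4\times[0,s'],\qquad\varrho(\cdot,s')\overset{*}{\rightharpoonup}\bar\varrho\leq1\ \text{ in }B_4,
\end{equation}
where the convergence is along a subsequence.

Suppose first that $r^{1/m}\to1$, which includes the case $m=\infty$. By (L), the new density is at most $(L/r^2)^{\frac1{m-1}}=1+o(1)$. We take $s'=1$, and the first bound follows from \eqref{wr} and $w(0,1)=0$.

Otherwise we may assume that $2d\leq m<\infty$. Let $\chi(s):=\min\{1,m(1-s)\}$ and $A:=\int_0^1\int_{B_8}\chi v$. Test \eqref{main} with $\chi\,(G_8-G_\ell)$ and let $\ell\to0$. There are no boundary terms in time, and $w^\ell(0,1)\to0$. With $g:=G_8+|\na G_8|$, H\"older's inequality gives
\[
A\leq C\int_0^1\!\!\int_{B_8}(1+|\chi'|)\,g\,\varrho\leq CA^{\frac1m}\,\|g\|_{L^{m'}}\Big(\int_0^1(1+|\chi'|)^{m'}\chi^{-\frac1{m-1}}\,ds\Big)^{\frac1{m'}} .
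\]
The norm of $g$ is bounded because $m'\leq\frac{2d}{2d-1}<\frac d{d-1}$. The last integral is at most $Cm^{\frac1{m-1}}\leq C$. Therefore $A\leq C$.

Since $\chi\geq\frac12$ up to time $1-\frac1{2m}$, the first bound in \eqref{bounds} holds up to that time. So does the second, by Proposition \ref{P.key}(a). We can also choose $s'\in(1-\frac1m,1-\frac1{2m})$ with $\int_{B_8}v(\cdot,s')\leq Cm$. Then $\|\varrho(\cdot,s')\|_{L^m(B_8)}\leq(Cm)^{1/m}\to1$, which implies $\bar\varrho\leq1$. We let $t'$ be the original time corresponding to $s'$.

\smallskip
\emph{Step 2: an Eulerian potential.} Let $\Delta^{-1}$ denote convolution with the fundamental solution. For $s\leq s'$ put
\[
E:=\Delta^{-1}\big(\na\cdot(\one_{B_4}\varrho b)+\one_{B_4}\varrho f\big),\qquad U(\cdot,s):=\|E\|_{L^\infty(B_4\times(0,s'))}+\int_0^s(v+E)\,d\sigma .
\]
By \eqref{bounds}, $|E|\leq C\delta$ in $B_4$. Equation \eqref{main} reads $\pa_s\varrho=\Delta(v+E)$ there. Hence
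\[
U\geq0,\qquad\Delta U=\varrho\quad\text{in }B_4,\qquad\|U(\cdot,s)\|_{L^1(B_4)}\leq C .
\]
It follows that $U(\cdot,s)$ is bounded in $W^{2,q}_{loc}(B_4)$ for every $q<\infty$, uniformly in $s$ and $j$. Along a subsequence, $U(\cdot,s')\to W\geq0$ in $C^1_{loc}(B_4)$, and $\Delta W=\bar\varrho$.

\smallskip
\emph{Step 3: the limiting equation.} For finite $m$, let $k:=1-m^{-1/2}$, $u:=(\varrho-k)_-$ and $V:=(v-k^m)_-$. For $m=\infty$, let $k:=1$, $u:=1-\varrho$ and $V:=0$. In both cases $0\leq u\leq1$, and $V$ and $uv$ tend to $0$ uniformly. By \eqref{kato} and \eqref{zero}, or by \eqref{katoinf},
\[
\pa_su\leq\Delta V+\na\cdot(ub)+\delta .
\]
Test this with $\phi=\zeta U$, where $0\leq\zeta\in C_c^\infty(B_4)$. The functions $\phi$, $\na\phi$ and $\Delta\phi$ are uniformly bounded, and $\phi(\cdot,0)\leq C\delta$. Hence
\[
\int u\phi\,\Big|_{s=s'}\leq C\delta+\int_0^{s'}\!\!\int\big(\zeta u(v+E)+V\Delta\phi-ub\cdot\na\phi+\delta\phi\big)\longrightarrow0 .
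\]
Since $u\geq k-\varrho$, we get $\int(1-\bar\varrho)\zeta W\leq0$. Together with $\bar\varrho\leq1$, this shows that $\bar\varrho=1$ a.e.\ on $\{W>0\}$. On $\{W=0\}$ we have $\Delta W=0$ a.e., because $W\in W^{2,q}_{loc}$. Thus $W$ solves \eqref{obst}.

\smallskip
\emph{Step 4: convergence of the sets.} Fix $\ell\in(0,\frac12)$. For $y\in B_3$, the streamline through $(y,s')$ stays within $C\delta$ of $y$. So $w^\ell(y,s')$ lies between the two numbers
\[
\frac1{|B_\ell|}\int_{B(y,\ell\pm C\delta)}\int_0^{s'}v\,ds\,dz .
\]
Since $\int_0^{s'}v\,ds=U(\cdot,s')+O(\delta)$, we have $w^\ell(y,s')\to\fint_{B(y,\ell)}W$ uniformly for $y\in B_3$. By \eqref{wr} and \eqref{bounds}, $|w-w^\ell|\leq C\ell^2$ at these points. Therefore $w(\cdot,s')\to W$ uniformly in $B_3$, which proves (a).

If $W=0$ in $B(y,\ell)$, then $w^\ell(y,s')\to0$. By Proposition \ref{P.key}(b), for large $j$ the function $v$ vanishes up to time $s'$ in the tube of radius $\ell/2$ around the streamline through $(y,s')$. Hence $B(y,\ell/4)\cap D_j=\varnothing$, which proves (b).
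\end{proof}

We shall combine this proposition with two classical theorems of Caffarelli \cite{Caf77,Caf98}; see also \cite{PSU}. Call an open set $D$ \emph{$\eps$-flat in $B(x,r)$} if, for some unit vector $\nu$,
\[
\{y\in B(x,r):(y-x)\cdot\nu>\eps r\}\subseteq D\cap B(x,r)\subseteq\{y:(y-x)\cdot\nu>-\eps r\}.
\]
Every solution $W$ of \eqref{obst} has the following properties.
\begin{itemize}
\item[\bf(O1)] $\calN(\pa\{W>0\}\cap\ov{B_1},\theta)\leq C_0(d)\,\theta^{1-d}$ for all $\theta\in(0,1)$.
\item[\bf(O2)] Given $\mu,\eps>0$, there is $\theta=\theta(d,\mu,\eps)\in(0,\frac14)$ such that, if $0\in\pa\{W>0\}$ and $|\{W=0\}\cap B_1|\geq\mu|B_1|$, then $\{W>0\}$ is $\eps$-flat in $B_\ell$ for all $\ell\leq2\theta$.
\end{itemize}

\section{Dimensions of the Free Boundaries}\label{S6}

Fix $m$ and $t$. For $s\leq t$, set $O(s):=X_{t,s}(\Omega(s))$. These open sets increase with $s$, and $O(t)=\Omega(t)$. Given $\delta>0$, call a triple $(x,r,\tau)$ \emph{admissible} if
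\[
x\in\Gamma(t),\qquad0<\tau\leq\min\{t,\delta\},\qquad B(x,64r)\cap O(t-\tau)=\varnothing .
\]
In the next lemma it is important that $\delta$ does not depend on $\eta$.

\begin{lemma}\label{L.count}
For every $\eps\in(0,1)$ there are $\delta,C>0$, depending only on $\eps,d,L$, with the following properties. Every admissible triple satisfies $\tau\geq r^2/C$. For every $\eta\in(0,1)$ there is $m_0=m_0(\eps,\eta,d,L)$ such that, if $m\in[m_0,\infty]$ and $(x,r,\tau)$ is admissible, then
\begin{equation}\label{count}
\calN\big(\Gamma(t)\cap B(x,r),\ell\big)\leq C\,\ell^{-2\eta}\,(r/\ell)^{d-1+\eps}\qquad\text{for all }\ell\in(0,r].
\end{equation}
\end{lemma}

\begin{proof}
We shall take $\delta\leq1/(16L)$. Then \eqref{short} holds for $\tau\le\delta$, and $X_{s,t}$ is $2$-Lipschitz for $|s-t|\leq\delta$. An admissible triple therefore satisfies \eqref{empty} with radius $4r$. Since $x\in\Gamma(t)$, the conclusion of Proposition \ref{P.key}(b) fails on $[t-\tau,t]$. By (L), this gives $L\tau\geq cr^2(r^2/\tau)^{\frac1{m-1}}$, and so
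\begin{equation}\label{taulow}
\tau\geq r^2/C .
\end{equation}

Let $\theta\leq1/64$ be a number to be fixed below. We claim that if $\delta=\delta(\theta,d,L)$ is small and $m\geq1/\delta$, then for each admissible triple there is $t'\in[t-\tau/m,t]$ with
\[
\calN\big(\Gamma(t')\cap B(X_{t',t}(x),4r),\,4\theta r\big)\leq C_0\theta^{1-d}.
\]
Otherwise, apply Proposition \ref{P.obst} with radius $4r$ to a sequence of counterexamples with $\delta\to0$. By (a) and (b), all limit points of $\pa D_j\cap B_1$ lie in $\pa\{W>0\}\cap\ov{B_1}$. The open balls given by (O1) therefore cover $\pa D_j\cap B_1$ for large $j$, a contradiction. Transporting the claim to time $t$, we get
\begin{equation}\label{one}
\calN\big(\pa O(t')\cap B(x,2r),\,8\theta r\big)\leq C_0\theta^{1-d}.
\end{equation}

Choose a maximal $\theta r$-separated set $\{x_i\}$ in $\Gamma(t)\cap B(x,r)$. The balls $B(x_i,\theta r)$ cover $\Gamma(t)\cap B(x,r)$, and every triple $(x_i,\theta r,\tau)$ is admissible. If $m<\infty$ and $(x_i,\theta r,\tau/m)$ is admissible, we call $x_i$ \emph{fast} and put $\tau_i:=\tau/m$. Otherwise we call $x_i$ \emph{slow} and put $\tau_i:=\tau$. In both cases $(x_i,\theta r,\tau_i)$ is admissible.

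If $x_i$ is slow, then $B(x_i,64\theta r)$ meets $O(t-\tau/m)\subseteq O(t')$, while $x_i\notin O(t')$. So this ball meets $\pa O(t')\cap B(x,2r)$. By \eqref{one}, there are at most $C_1\theta^{1-d}$ slow points. By separation, there are at most $C_1\theta^{-d}$ fast points. Here $C_1$ depends only on $d$.

We now fix $\theta$ so that $2C_1\leq\theta^{-\eps}$, which also fixes $\delta$. Then we take $m_0\geq1/\delta$ with $m_0^{-\eta}\leq\theta$. For $m\geq m_0$,
\[
\sum_i\tau_i^\eta\leq\big(C_1\theta^{1-d}+C_1\theta^{-d}m^{-\eta}\big)\tau^\eta\leq\theta^{-(d-1+\eps)}\tau^\eta .
\]
Repeat the construction for each new triple. After $n$ steps, $\Gamma(t)\cap B(x,r)$ is covered by balls of radius $\theta^nr$ that come from admissible triples. Their times satisfy $\sum\tau_i^\eta\leq\theta^{-n(d-1+\eps)}$. By \eqref{taulow}, each term of this sum is at least $(\theta^nr)^{2\eta}/C$. So there are at most $C(\theta^nr)^{-2\eta}\theta^{-n(d-1+\eps)}$ balls. Choosing $n$ with $\theta\ell<\theta^nr\leq\ell$ gives \eqref{count}.
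\end{proof}

\begin{theorem}\label{T.dim}
Assume {\rm(A1)--(A3)} and {\rm(L)}. For every $\eps>0$ there are $m_\eps$ and $C_\eps$, depending only on $\eps,d,L,T$, such that the following hold for all $m\in[m_\eps,\infty]$ and $t\in[0,T]$.
\begin{enumerate}[\rm(1)]
\item The set $\Gamma_m(t)\setminus X^m_{t,0}(\pa\Omega^0_m)$ has Hausdorff dimension at most $d-1+\eps$. For $m=\infty$, its dimension is therefore at most $d-1$.
\item If $\calN(\pa\Omega_m^0,\ell)\leq L\ell^{1-d}$ for all $\ell\in(0,1]$, then
\[
\calN(\Gamma_m(t),\ell)\leq C_\eps\,\ell^{-(d-1+\eps)}\qquad\text{for all }\ell\in(0,1].
\]
In particular, \eqref{intro.dim} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove both statements for small $\eps$ and with $3\eps$ in place of $\eps$. Take $\delta$ from Lemma \ref{L.count}, and let $J:=\lceil T/\delta\rceil$, $\eta:=\eps/(3J)$ and $m\geq m_0$. We may assume $t>0$, and we put $t_j:=jt/J$.

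(1) Let $x\in\Gamma(t)\setminus X_{t,0}(\pa\Omega^0)$, and let $j\geq1$ be the first index with $y:=X_{t_j,t}(x)\in\ov{\Omega(t_j)}$. Then $y\in\Gamma(t_j)$, and $(y,r,t_j-t_{j-1})$ is admissible at time $t_j$ for small $r$. By \eqref{count}, $\Gamma(t_j)\cap B(y,r)$ has dimension at most $d-1+\eps+2\eta$. The set in (1) is covered by countably many Lipschitz images of such pieces.

(2) Suppose that $\calN(\Gamma(t_{j-1}),\ell)\leq C\ell^{-a}$ for all $\ell\leq1$, where $a\geq d-1+\eps$. For $j=1$ this holds with $a=d-1+\eps$. The set $S:=X_{t_j,t_{j-1}}(\Gamma(t_{j-1}))$ satisfies the same bound with another constant. A point of $\Gamma(t_j)$ does not belong to $X_{t_j,t_{j-1}}(\Omega(t_{j-1}))$, so its distance to that set equals its distance to $S$.

The points of $\Gamma(t_j)$ within $128\ell$ of $S$ are covered by $C\ell^{-a}$ balls of radius $\ell$. Divide the remaining points into the classes
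\[
S_r:=\{x\in\Gamma(t_j):64r\leq\dist(x,S)<128r\},\qquad r=2\ell,\,4\ell,\,8\ell,\dots
\]
For $x\in S_r$, the triple $(x,r,t_j-t_{j-1})$ is admissible at time $t_j$. In particular $r\leq C$, so at most $C\log(2/\ell)$ classes are non-empty. Each $S_r$ is covered by $Cr^{-a}$ balls of radius $r$ centered in $S_r$. Applying \eqref{count} in each of them gives
\[
\calN(S_r,\ell)\leq Cr^{-a}\,\ell^{-2\eta}\,(r/\ell)^{d-1+\eps}\leq C\ell^{-a-2\eta}.
\]
Summing over the classes, we get $\calN(\Gamma(t_j),\ell)\leq C\ell^{-a-3\eta}$. After $J$ steps the exponent is $d-1+\eps+3J\eta=d-1+2\eps$.
\end{proof}

We can now complete Theorem \ref{T.conv}(2) for growing patches. Write $\Gamma_m:=\bigcup_{t\in[0,T]}\Gamma_m(t)\times\{t\}$. The sign condition below is imposed only at low pressure, and the source is still merely measurable.

\begin{corollary}\label{C.patch}
Assume {\rm(A1)--(A3)}, {\rm(L)}, \eqref{I1} and \eqref{I2}. Let $\varrho_\infty(\cdot,0)=\one_{\Omega^0_\infty}$, where $\Omega^0_\infty=\inte\ov{\Omega^0_\infty}$ and $|\pa\Omega^0_\infty|=0$. Suppose that for some $v_*>0$ and every $m\leq\infty$,
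\begin{equation}\label{grow}
\na\cdot b_m+f_m>0\qquad\text{a.e.\ on }\{v_m<v_*\}.
\end{equation}
Then $d_H(\Gamma_m,\Gamma_\infty)\to0$. Moreover, $d_H(\Gamma_m(t),\Gamma_\infty(t))\to0$ for all but countably many $t\in[0,T]$.
\end{corollary}

\begin{proof}
Quantities without an index refer to $m=\infty$. Repeat the passage to the limit in Lemma \ref{L.trunc}. By \eqref{grow}, the last term of \eqref{kato} for $u^-$ is now non-positive when $m$ is large. Hence $u=1-\varrho$ satisfies $\pa_tu\leq\na\cdot(ub)+Lu$. Testing with non-negative Lipschitz functions that are constant along streamlines gives
\[
u(x,t)\leq C\,u(X_{s,t}(x),s)\qquad\text{for }s\leq t\text{ and a.e.\ }x .
\]
With $s=0$, this shows that $u(\cdot,t)=0$ a.e.\ in $X_{t,0}(\Omega^0)$. Next multiply the inequality by $v(X_{s,t}(x),s)$ and integrate in $s$. Since $uv=0$, \eqref{wae} gives $u(\cdot,t)w(\cdot,t)=0$ a.e. By Theorem \ref{T.dim}(1), $|\Gamma(t)|=0$. Therefore $\varrho(\cdot,t)=1$ a.e.\ in $\ov{\Omega(t)}$.

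We claim that
\begin{equation}\label{close}
X_{t,s}\big(\inte\ov{\Omega(s)}\big)\subseteq\Omega(t)\qquad\text{for }s<t .
\end{equation}
Let $B\subseteq\ov{\Omega(s)}$ be an open ball. For $\sigma>s$ we have $\varrho(\cdot,\sigma)=1$ a.e.\ in $X_{\sigma,s}(B)$. So \eqref{main} gives $-\Delta v(\cdot,\sigma)=F(\cdot,\sigma)$ in that set for a.e.\ $\sigma$. In particular $v(\cdot,\sigma)$ is continuous there. It is positive there by \eqref{grow} and the strong maximum principle. By Fatou's lemma, $w(x,t)=\lim_{r\to0}w^r(x,t)>0$ for every $x\in X_{t,s}(B)$. This proves \eqref{close}.

If $\Omega(t)\neq\inte\ov{\Omega(t)}$, there is a ball $B$ with rational center and radius such that $X_{t,0}(B)$ is contained in $\ov{\Omega(t)}$ but not in $\Omega(t)$. By \eqref{close}, each $B$ has this property for at most one $t$. So there are only countably many such times, and Theorem \ref{T.conv}(2) applies at all other times.

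By Lemma \ref{L.AB}, $\Gamma_\infty$ is compact and contains all limit points of $\Gamma_m$. Conversely, let $(x,t)\in\Gamma_\infty$. If $t>0$, then \eqref{close} shows that $X_{s,t}(x)\notin\inte\ov{\Omega(s)}$ for $s<t$. If $t=0$, then $x\notin\inte\ov{\Omega(0)}$ by assumption. In both cases, every space-time ball centered at $(x,t)$ contains a point $(y,s)$ with $y\notin\ov{\Omega(s)}$ and a point $(z,t)$ with $z\in\Omega(t)$. By Lemma \ref{L.AB}, the same relations hold for $\Omega_m$ when $m$ is large, and the segment joining the two points meets $\Gamma_m$.
\end{proof}

\section{Flatness of the Free Boundaries}\label{S7}

Call a point $x_0\in\Gamma_\infty(t_0)$ with $t_0>0$ \emph{newly reached} if $X^\infty_{s,t_0}(x_0)\notin\ov{\Omega_\infty(s)}$ for all $s<t_0$. By the last assertion of Lemma \ref{L.AB}, every point of $\Gamma_\infty(t)$ is the image under the flow of a newly reached point or of a point of $\pa\Omega^0_\infty$.

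\begin{theorem}\label{T.flat}
Assume {\rm(A1)--(A3)}, {\rm(L)} and \eqref{I1}. Let $x_0\in\Gamma_\infty(t_0)$ be newly reached. Then exactly one of the following holds.
\begin{enumerate}[\rm(1)]
\item The set $\R^d\setminus\Omega_\infty(t_0)$ has Lebesgue density zero at $x_0$.
\item For every $\eps>0$ there are $r_0,\delta,m_0>0$ such that $\Omega_m(t)$ is $\eps$-flat in $B(x,r)$ whenever
\[
m\in[m_0,\infty],\qquad|t-t_0|<r_0,\qquad x\in\Gamma_m(t)\cap B(x_0,r_0),\qquad e^{-\delta m}<r<r_0 .
\]
\end{enumerate}
In the second case, $\Gamma_\infty(t)$ is a topological hypersurface near $x_0$ for $t$ near $t_0$.
\end{theorem}

\begin{proof}
Clearly (2) excludes (1). Suppose that (1) fails, and fix $\mu\in(0,\frac14)$ smaller than the upper density of $\R^d\setminus\Omega_\infty(t_0)$ at $x_0$. We may take $\eps$ so small that the cap $\{y\in B_1:y_1<-\eps\}$ has measure greater than $\frac14|B_1|$. Let $\theta=\theta(d,\mu,\eps/4)$ be given by (O2).

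We claim that there is $\delta>0$ with the following property. Suppose that $x\in\Gamma_m(t)$ and that \eqref{empty} holds, with $m\geq1/\delta$, $\tau\leq\delta$ and $e^{-\delta m}<r\leq1$. Then
\begin{equation}\label{step}
|B(x,r)\setminus\Omega_m(t)|\geq\mu|B_r|\quad\Longrightarrow\quad\Omega_m(t)\text{ is $\eps$-flat in $B(x,\ell r)$ for all }\ell\in[\theta^2,\theta].
\end{equation}
If not, take counterexamples with $\delta_j\to0$ and $\ell_j\to\ell\in[\theta^2,\theta]$. Then $r_j^{1/m_j}\to1$, so Proposition \ref{P.obst} applies with $t_j'=t_j$. Since $0\in\pa D_j$, we have $0\in\pa\{W>0\}$. By (a), $|\{W=0\}\cap B_1|\geq\mu|B_1|$. Hence $\{W>0\}$ is $\eps/4$-flat in $B_{2\ell}$. By (a) and (b), $D_j$ is then $\eps$-flat in $B_{\ell_j}$ for large $j$, a contradiction.

By the choice of $\eps$, the conclusion of \eqref{step} implies its hypothesis with $\theta r$ in place of $r$. So \eqref{step} can be iterated. Its hypothesis at a radius $r$ implies $\eps$-flatness at all radii in $(e^{-\delta m},\theta r]$.

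It remains to start the iteration. Let $s:=t_0-\frac12\min\{t_0,\delta\}$. Since $x_0$ is newly reached, Lemma \ref{L.AB}(b) provides $r_1\in(0,1]$ such that \eqref{empty} holds with $\tau=t-s$, for all $r\leq r_1$, all $(x,t)$ near $(x_0,t_0)$ and all large $m\le\infty$. Choose $r\leq r_1$ with $|B(x_0,r)\setminus\Omega_\infty(t_0)|\geq\mu|B_r|$. By \eqref{step} for $m=\infty$, there is a compact set
\[
K\subset B(x_0,\theta r)\setminus\ov{\Omega_\infty(t_0)}\qquad\text{with }|K|\geq\mu|B_{\theta r}| .
\]
By Lemma \ref{L.AB}, $K\subset B(x,\theta r)\setminus\Omega_m(t)$ for all $(x,t)$ near $(x_0,t_0)$ and all large $m\leq\infty$. Thus the hypothesis of \eqref{step} holds at the radius $\theta r$ at every nearby free boundary point, and (2) follows. For $m=\infty$ all small scales are covered, so the last assertion follows from Reifenberg's topological disc theorem \cite{Reif}.
\end{proof}

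\end{document}
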